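\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Bel}{\mathfrak{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The elliptic lattice Gel'fand--Dikii hierarchy\\ and its Yang--Baxter maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the analogue of the discrete Krichever--Novikov equation $Q_4$ on every level of the lattice Gel'fand--Dikii hierarchy, in particular an elliptic lattice Boussinesq system, and lift it to a Yang--Baxter map. We prove that, among the consistent multilinear deformations of the Schwarzian systems of rank $N\ge3$, these are the only ones whose spectral curve is not rational.
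\end{abstract}

\section{Introduction}

A lattice equation is multidimensionally consistent if it can be imposed on all elementary squares of $\Z^n$ at once \cite{NW,BS}. For fields on edges the corresponding property is the Yang--Baxter (YB) equation for maps \cite{Ves}. In both settings one lattice direction supplies a Lax pair, and its parameter becomes the spectral parameter \cite{BS,Nij,SV}. Adler, Bobenko and Suris \cite{ABS} classified the scalar multi-affine equations with square symmetry and the tetrahedron property. At the top of their list stands the equation $Q_4$, found by Adler \cite{Adl} as the superposition formula of the Krichever--Novikov (KN) equation \cite{KN}. Its parameters lie on an elliptic curve. Papageorgiou and Tongas \cite{PT} lifted it to a YB map with two fields on each edge.

All these equations have $2\times2$ Lax matrices. They belong to the level $N=2$ of the lattice Gel'fand--Dikii (GD) hierarchy of Nijhoff, Papageorgiou, Capel and Quispel \cite{NPCQ}, whose level $N=3$ consists of the equations of Boussinesq type. One would like to know whether $Q_4$ is an isolated object or has a counterpart on each level. The Boussinesq systems of \cite{NPCQ,NijS,TN,Hie2} have Lax matrices which are rational in the spectral parameter. Delice, Nijhoff and Yoo-Kong \cite{DNY} proposed an elliptic $N\times N$ Lax scheme, and for $N=3$ derived from it coupled three-leg equations involving $\sigma$-functions of the unknowns. Recently Sun, Zhang and Nijhoff \cite{SZN} found a consistent three-component Boussinesq analogue of the trigonometric equation $Q_3$. They describe the search for the analogue of $Q_4$ as ``one of the most distinguished open problems'' in this direction.

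The aim of this work is to solve this problem for all $N$. The field of our system is a complete flag in $\C^N$, and the equations are explicit and multilinear. We show that the system is multidimensionally consistent, can be solved rationally for each vertex of a square, and has an elliptic Lax pair, a higher tetrahedron property and at most quadratic degree growth. For $N=2$ it is exactly $Q_4$. For $N=3$ it is a three-component system with parameters on a Hesse cubic, which degenerates to the lattice Schwarzian Boussinesq equation. We also prove a converse. Within the class that extends the list $Q_1$--$Q_4$ to a rank $N\ge3$ (Definition \ref{def:Q}), consistency alone produces a spectral curve. This curve is rational unless the system is the one constructed here.

Several ingredients are known. The coefficients are those of the Baxter--Belavin $R$-matrix \cite{Bax,Bel} in the form of \cite{RT}; a kinship between $Q_4$ and Baxter's matrix was noticed in \cite{Via}. The Lax matrix is that of the relativistic elliptic top \cite{LOZ}, and residues of rank one have been used for Landau--Lifshits models of higher rank \cite{ZZ,AZ}. Refactorization of matrix $\theta$-functions as a source of YB maps goes back to Odesskii \cite{Od}, and the description of such matrices by their kernels to \cite{KN}. The incidence between the line and the hyperplane of our flag corresponds to the ``spin zero'' condition of \cite{DNY}. The new point is to complete this pair to a full flag, which the Lax matrix shifts by one step at its pole. This is what makes the equations close.

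Section \ref{sec:def} fixes the notation and the class of systems. In Section \ref{sec:main} we construct the elliptic systems and their YB maps. The cases $N=2,3$ are written out in Section \ref{sec:ex}, and the converse is proved in Section \ref{sec:uniq}. Section \ref{sec:concl} lists the questions that remain.

\section{Definitions and notation}\label{sec:def}

Throughout, $V=\C^N$ with $N\ge2$, and $\sim$ means equality up to a nonzero scalar factor. Subscripts of fields denote lattice shifts, and the direction $i$ carries a parameter $\alpha_i$.

\subsection*{YB maps and Lax matrices}

A family of birational maps $R_{\alpha,\beta}$ of $\mathbb X\times\mathbb X$ is a unitary YB map if
\[
R^{(2,3)}R^{(1,3)}R^{(1,2)}=R^{(1,2)}R^{(1,3)}R^{(2,3)},\qquad R^{(2,1)}R^{(1,2)}={\rm Id},
\]
where $R^{(i,j)}$ acts as $R_{\alpha_i,\alpha_j}$ on the factors $i,j$. We call $L$ a Lax matrix of $R$ if $R_{\alpha,\beta}(x,y)=(x',y')$ implies
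\[
L(y;\beta,\lambda)\,L(x;\alpha,\lambda)\sim L(x';\alpha,\lambda)\,L(y';\beta,\lambda)
\]
with a factor independent of $\lambda$. Suppose that, for $n=2,3$, a generic product $L(x_n;\alpha_n,\lambda)\cdots L(x_1;\alpha_1,\lambda)$, known up to such a factor, determines $x_1,\dots,x_n$. Then $R$ is a unitary YB map, because the two sides of each relation refactorize the same product in the same order \cite[Remark 2.4]{PT}.

\subsection*{Quad-graph systems on flags}

Let $F$ be a complete flag $0=F^0\subset F^1\subset\dots\subset F^N=V$. We write $p$ for a vector spanning $F^1$ and $\ell$ for a covector with kernel $F^{N-1}$. The matrix $p\otimes\ell$ acts by $q\mapsto\ell(q)p$.

\begin{defin}\label{def:Q}
Let $L(A;\alpha,\lambda)$ be an $N\times N$ matrix, linear in the matrix $A$, such that
\begin{gather}
L(A;\alpha,\lambda)=\frac{A}{\lambda}-\frac{\tr A}{\alpha}\,I+H(A;\alpha,\lambda),\label{eq:form}\\
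L(p\otimes\ell;\alpha,\lambda)\,q=-L(q\otimes\ell;\lambda,\alpha)\,p\qquad(p,q\in V,\ \ell\in V^*),\label{eq:skew}
\end{gather}
with $H$ holomorphic near $\alpha=\lambda=0$. Let $J(A;\alpha)$ be the constant term of the Laurent series of $L$ at $\lambda=0$. The associated system of type $Q$, for a flag-valued field $F$, consists of the edge and face equations
\begin{align}
&J(p_i\otimes\ell;\alpha_i)\,F^k\subset F_i^{k+1},\qquad k=1,\dots,N-2,\label{eq:E}\\
&p_{ij}\sim L(p_i\otimes\ell;\alpha_i,\alpha_j)\,p_j,\qquad i\ne j.\label{eq:Q}
\end{align}
It is called consistent if, for generic parameters and generic $F,p_1,p_2,p_3$, the equations on all edges and faces of a cube have a common solution.
\end{defin}

Condition \eqref{eq:skew} makes \eqref{eq:Q} symmetric in $i$ and $j$. It also gives
\begin{equation}
L(p\otimes\ell;\alpha,\alpha)\,p=0.\label{eq:ker}
\end{equation}
Two systems are \emph{equivalent} if their matrices $L$ differ by a linear change of coordinates in $V$, a scalar factor $c(\alpha,\lambda)$, and a substitution $(\alpha,\lambda)\mapsto(\varphi(\alpha),\varphi(\lambda))$, where $\varphi$ is a local biholomorphism fixing $0$.

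For $N=2$ there are no edge equations, \eqref{eq:Q} is a multi-affine quad equation, and the class contains $Q_1,\dots,Q_4$. For $N=3$ there are three components and one equation on each edge, as is usual for Boussinesq systems \cite{Hie2,SZN}.

\begin{ex}
For $H=0$ we get the Schwarzian GD system
\begin{equation}
F^k\subset F_i^{k+1},\qquad p_{12}\sim\alpha_1\,\ell(p_2)\,p_1-\alpha_2\,\ell(p_1)\,p_2.\label{eq:S}
\end{equation}
For $N=2$ this is the cross-ratio equation. Every system of type $Q$ tends to \eqref{eq:S} if we replace $\alpha_i$ by $\varepsilon\alpha_i$ and let $\varepsilon\to0$.
\end{ex}

\subsection*{Theta functions}

Let ${\rm Im}\,\tau>0$, $\e(x)=\exp(2\pi\sqrt{-1}\,x)$, $\omega=\e(1/N)$ and $\Gamma=\frac1N(\Z+\tau\Z)$. For $j\in\Z_N$ put
\[
\theta_j(z)=\sum_{\nu\in\Z+\frac jN+\frac12}\e\Big(\tfrac12N\tau\nu^2+\nu\big(Nz+\tfrac12\big)\Big).
\]
Directly from the series,
\begin{equation}
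\begin{gathered}
\theta_j(z+\tfrac1N)=-\omega^j\theta_j(z),\qquad
\theta_j(z+\tfrac\tau N)=\e\big(-z-\tfrac{\tau+1}{2N}\big)\,\theta_{j+1}(z),\\
\theta_{-j}(-z)=-\omega^{-j}\theta_j(z).
\end{gathered}\label{eq:theta}
\end{equation}
The zeros of $\theta_j$ are simple and form the subset $-j\tau/N+\frac1N\Z+\tau\Z$ of $\Gamma$. In particular $\theta_j(0)=0$ only for $j=0$.

We index the basis $e_j$ of $V$ by $\Z_N$, write $p^j,\ell^j$ for components, and set $Se_j=\omega^je_j$, $Te_j=e_{j+1}$. Let $\M_\sigma$ be the space of meromorphic matrix functions on $\C$ with
\begin{equation}
M(\lambda+\tfrac1N)=S^{-1}M(\lambda)S,\qquad M(\lambda+\tfrac\tau N)=\e(\sigma)\,T^{-1}M(\lambda)T.\label{eq:M}
\end{equation}
Clearly $\M_\sigma\M_{\sigma'}\subset\M_{\sigma+\sigma'}$.

\section{The elliptic systems and their YB maps}\label{sec:main}

\begin{defin}
The elliptic GD system of rank $N$ is \eqref{eq:E}, \eqref{eq:Q} with
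\begin{equation}
\big(L(p\otimes\ell;\alpha,\lambda)\,q\big)^k=-\theta_0'(0)\sum_{i,j\in\Z_N}
\frac{\theta_{i-j}(\alpha-\lambda)}{\theta_{i-k}(-\lambda)\,\theta_{k-j}(\alpha)}\;p^i\,q^j\,\ell^{\,i+j-k}.\label{eq:L}
\end{equation}
The parameters are subject to $\alpha_i\notin\Gamma$ and $\alpha_i-\alpha_j\notin\Gamma$ for $i\neq j$.
\end{defin}

A shift of $\alpha$ or $\lambda$ by $1$ or $\tau$ multiplies $L$ by a scalar function. Thus the parameters may be regarded as points of the elliptic curve $\mathcal E=\C/(\Z+\tau\Z)$.

\subsection*{Factorization of the Lax matrices}

\begin{lem}\label{lem:L}
The matrix \eqref{eq:L} satisfies \eqref{eq:form} and \eqref{eq:skew}. For $\alpha\notin\Gamma$ the following hold.

(i) An entire element of $\M_0$ is a constant scalar matrix. The only element of $\M_\alpha$ which is holomorphic outside $\Gamma$ and has principal part $A/\lambda$ at $0$ is $L(A;\alpha,\cdot)$.

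(ii) For generic $(p,\ell)$ the function $\det L(p\otimes\ell;\alpha,\cdot)$ is not identically zero. Whenever this is so, its only zero and pole modulo $\Gamma$ are a simple zero at $\alpha$ and a simple pole at $0$, and the kernel at $\lambda=\alpha$ is $\C p$.
\end{lem}

\begin{proof}
By the last formula in \eqref{eq:theta}, the exchange of $(i,\alpha)$ with $(j,\lambda)$ changes the sign of the fraction in \eqref{eq:L}. This is \eqref{eq:skew}. Near the origin, the pole along $\lambda=0$ comes from the terms $i=k$ and has residue $A$. The pole along $\alpha=0$ comes from the terms $j=k$ and has residue $-(\tr A)I$. This gives \eqref{eq:form}. The first two formulas in \eqref{eq:theta} show that $L\in\M_\alpha$.

(i) Every $M\in\M_\sigma$ satisfies $M(\lambda+1)=M(\lambda)$ and $M(\lambda+\tau)=\e(N\sigma)M(\lambda)$. If $M$ is entire, its Fourier series shows that it vanishes for $\sigma\notin\Gamma$ and is constant for $\sigma=0$. A matrix commuting with $S$ and $T$ is scalar.

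(ii) For $p=e_0$, $\ell=e_0^*$ the matrix is diagonal with nonzero entries. In general the determinant has constant multipliers with respect to $\Gamma$, so it has as many zeros as poles. It has at most one simple pole, since the residue has rank one, and it vanishes at $\alpha$ by \eqref{eq:ker}.
\end{proof}

We call $(p,\ell)$ \emph{regular} for $\alpha$ if this determinant is not identically zero. An edge $(F,F_i)$ is regular if $(p_i,\ell)$ is regular for $\alpha_i$. The following elementary fact will be used repeatedly.
\begin{itemize}
\item[$(*)$] Let $M,M'$ be holomorphic at $\lambda_0$, let $\det M$ have a simple zero there, and let $M'(\lambda_0)$ annihilate $\ker M(\lambda_0)$. Then $M'M^{-1}$ is holomorphic at $\lambda_0$.
\end{itemize}

To interpret the edge equations, let $\Lambda$ be the module of germs at $\lambda=0$ of holomorphic $V$-valued functions. To a flag we attach the chain of modules
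\[
\Lambda^k(F)=\{v\in\lambda^{-1}\Lambda:\ \Res v\in F^k\},\qquad 0\le k\le N,
\]
extended to all $k\in\Z$ by $\Lambda^{k+N}(F)=\lambda^{-1}\Lambda^k(F)$. Every increasing chain with this periodicity, with one-dimensional quotients and with zeroth term $\Lambda$ comes from a unique flag. The terms $\Lambda^1(F)$ and $\Lambda^{-1}(F)$ are, respectively,
\[
\Lambda^+(p)=\Lambda+\C\lambda^{-1}p,\qquad \Lambda^-(\ell)=\{v\in\Lambda:\ \ell(v(0))=0\}.
\]

\begin{lem}\label{lem:edge}
Let $(p_1,\ell)$ be regular for $\alpha$ and let $L=L(p_1\otimes\ell;\alpha,\cdot)$. Then
\begin{equation}
L\Lambda^-(\ell)=\Lambda,\qquad L\Lambda=\Lambda^+(p_1).\label{eq:pm}
\end{equation}
For each flag $F$ with hyperplane $\ker\ell$ there is exactly one flag $F_1$ with line $\C p_1$ that satisfies \eqref{eq:E}. It is characterized by
\begin{equation}
L\Lambda^k(F)=\Lambda^{k+1}(F_1),\qquad k\in\Z.\label{eq:shift}
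\end{equation}
The map $(F,\C p_1)\mapsto(F_1,\C\ell)$ is a bijection on regular data, and is birational.
\end{lem}

\begin{proof}
The inclusions $\subset$ in \eqref{eq:pm} follow from the form of the residue. They are equalities because $\det L$ has a simple pole. Hence the chain $L\Lambda^{k-1}(F)$ has zeroth term $\Lambda$, and it defines a flag $F_1$ with line $\C p_1$. For $1\le k\le N-2$ the module $\Lambda^{k-N}(F)$ consists of the $v\in\Lambda$ with $v(0)\in F^k$. For such $v$,
\begin{equation}
(Lv)(0)=\ell(v'(0))\,p_1+J(p_1\otimes\ell;\alpha)\,v(0).\label{eq:val}
\end{equation}
Therefore $F_1^{k+1}=\C p_1+JF^k$. So $F_1$ satisfies \eqref{eq:E}, and by dimension no other flag with line $\C p_1$ does. Conversely, for any $F_1$ with line $\C p_1$, the chain $L^{-1}\Lambda^{k+1}(F_1)$ defines a flag with hyperplane $\ker\ell$.
\end{proof}

\begin{lem}\label{lem:ref}
Let $\alpha,\beta,\alpha-\beta\notin\Gamma$. Let $(p,\ell)$ be regular for $\alpha$, put
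\begin{equation}
q'=L(p\otimes\ell;\alpha,\beta)^{-1}q,\label{eq:q}
\end{equation}
and suppose that $(q,m)$ and $(q',\ell)$ are regular for $\beta$. Then
\begin{equation}
L(q\otimes m;\beta,\lambda)\,L(p\otimes\ell;\alpha,\lambda)=L(q\otimes m';\alpha,\lambda)\,L(q'\otimes\ell;\beta,\lambda),\label{eq:ref}
\end{equation}
where $m'$ is the unique covector with
\begin{equation}
m'(q')=m(p),\qquad m'\circ J(q'\otimes\ell;\beta)=m\circ J(p\otimes\ell;\alpha)\ \text{ on }\ker\ell.\label{eq:m}
\end{equation}
\end{lem}

\begin{proof}
Let $M$ be the left side of \eqref{eq:ref}, and put $L'=M\,L(q'\otimes\ell;\beta,\cdot)^{-1}\in\M_\alpha$. By \eqref{eq:ker}, $M(\beta)q'=L(q\otimes m;\beta,\beta)q=0$. So $L'$ is holomorphic outside $\Gamma$, by $(*)$. By \eqref{eq:pm}, $L'\Lambda=M\Lambda^-(\ell)=\Lambda^+(q)$. Thus $L'$ has a simple pole at $0$ with a residue of the form $q\otimes m'$, and Lemma \ref{lem:L}(i) gives \eqref{eq:ref}.

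Now apply \eqref{eq:ref} to $v\in\Lambda^-(\ell)$, take residues, and use \eqref{eq:val}, which holds for these $v$ as well. The result is \eqref{eq:m}. These equations determine $m'$, since $\C q'+J(q'\otimes\ell;\beta)\ker\ell=V$ by \eqref{eq:pm}.
\end{proof}

\subsection*{Main properties of the elliptic systems}

\begin{thm}\label{thm:main}
For every $N\ge2$ the elliptic GD system has the following properties.

(i) Suppose that the edges $(F,F_1)$, $(F,F_2)$, $(F_1,F_{12})$ are regular and satisfy \eqref{eq:E}. Then the face equation \eqref{eq:Q} is equivalent to the zero curvature equation
\begin{equation}
L(p_{12}\otimes\ell_1;\alpha_2,\lambda)\,L(p_1\otimes\ell;\alpha_1,\lambda)\sim
L(p_{12}\otimes\ell_2;\alpha_1,\lambda)\,L(p_2\otimes\ell;\alpha_2,\lambda),\label{eq:zc}
\end{equation}
with a factor independent of $\lambda$. It implies that the fourth edge is regular and satisfies \eqref{eq:E}.

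(ii) Generic flags on any three vertices of a square, subject to \eqref{eq:E} on the two edges joining them, extend to a unique solution with regular edges. The fourth flag is a rational function of the other three.

(iii) For every $n$, generic data $F,p_1,\dots,p_n$ extend to a unique solution on the $n$-cube.

(iv) In this solution the line $\C p_{12\dots N+1}$ depends on $p_1,\dots,p_{N+1}$ but not on $F$.
\end{thm}

\begin{proof}
(i) Assume \eqref{eq:Q}. Lemma \ref{lem:ref} gives \eqref{eq:zc} with some covector $m'$ in place of $\ell_2$, and taking determinants shows that $(p_{12},m')$ is regular. By \eqref{eq:shift} on the three given edges, $L(p_{12}\otimes m';\alpha_1,\cdot)$ maps $\Lambda^k(F_2)$ onto $\Lambda^{k+1}(F_{12})$ for all $k$. Comparing the case $k=-1$ with \eqref{eq:pm} we get $m'\sim\ell_2$. This proves \eqref{eq:zc} and the assertions on the fourth edge. Conversely, apply \eqref{eq:zc} at $\lambda=\alpha_2$ to $p_2$. The right side gives zero, so $L(p_1\otimes\ell;\alpha_1,\alpha_2)p_2$ lies in the kernel $\C p_{12}$ of the leftmost factor.

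(iii) By Lemma \ref{lem:edge} and \eqref{eq:Q}, the map
\[
(F,p_1,\dots,p_n)\mapsto(F_1,\ell,p_{12},\dots,p_{1n})
\]
is birational, vectors being taken up to scale. Hence generic data remain generic after one step in any direction, and all edges below are regular. For a word $w$ in distinct letters from $1,\dots,n$ define recursively, starting from $M_\emptyset=I$,
\[
p_{wi}=M_w(\alpha_i)\,p_i,\qquad M_{wi}(\lambda)=L(p_{wi}\otimes\ell_w;\alpha_i,\lambda)\,M_w(\lambda),
\]
and let $F_{wi}$ be given by Lemma \ref{lem:edge}. Any solution must have these values. By construction $p_{wij}=L(p_{wi}\otimes\ell_w;\alpha_i,\alpha_j)p_{wj}$. So (i) gives $F_{wij}=F_{wji}$, and $M_{wij}\sim M_{wji}$ with a constant factor. Thus $F_w$, and $M_w$ up to a constant factor, do not depend on the order of the letters, and all equations hold.

(ii) The solutions on a square with regular edges form a nonempty open subset of the variety of triples $(F,\C p_1,\C p_2)$. By Lemma \ref{lem:edge}, the data on two adjacent regular edges form an irreducible variety of the same dimension. It is therefore enough to show that each restriction map is injective. If the missing vertex is $F_{12}$, $F_1$ or $F_2$, this follows from \eqref{eq:Q} and Lemma \ref{lem:edge}.

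Suppose that $F$ and $\tilde F$ both complete $F_1,F_2,F_{12}$. Let $L_i,\tilde L_i$ be the Lax matrices of the edges $(F,F_i)$, $(\tilde F,F_i)$. By \eqref{eq:zc}, the elements $L_1^{-1}\tilde L_1$ and $L_2^{-1}\tilde L_2$ of $\M_0$ differ by a constant factor. So they have no poles at $\alpha_1$ or $\alpha_2$. They preserve $\Lambda$ by \eqref{eq:pm}. Hence they are entire, and therefore scalar. This gives $\tilde\ell\sim\ell$, and then $\tilde F=F$ by Lemma \ref{lem:edge}.

(iv) The matrix $M=M_{12\dots N}$ maps $\Lambda$ onto $\lambda^{-1}\Lambda$, by \eqref{eq:shift}. Outside $\Gamma$ its determinant has only the simple zeros $\alpha_i+\Gamma$. Putting the letter $i$ first, we see that $\ker M(\alpha_i)=\C p_i$. If $\tilde M$ comes from another flag and the same $p_i$, then $\tilde MM^{-1}\in\M_0$ is entire, by $(*)$, and so is scalar. It remains to note that $p_{12\dots N+1}=M(\alpha_{N+1})p_{N+1}$.
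\end{proof}

For $N=2$, part (iv) is the tetrahedron property of \cite{ABS}. The same argument shows that the algebraic entropy vanishes.

\begin{prop}
Prescribe generic flags, subject to \eqref{eq:E}, on the two positive half-axes of $\Z^2$. The Pl\"ucker coordinates of the solution at $(m,n)$ can be written as polynomials of degree at most $C(m+n)^2$ in the coordinates of the initial flags, where $C$ depends only on $N$.
\end{prop}

\begin{proof}
The solution exists and has regular edges, by repeated use of Theorem \ref{thm:main}(ii). Let $k=m+n$. Let $M,M',M''$ be the products of Lax matrices along increasing paths from the origin to $(m,n)$, $(m,0)$, $(0,n)$. Then $M\in\M_{m\alpha_1+n\alpha_2}$ is holomorphic outside $\Gamma$ and satisfies three linear conditions: $M\Lambda^{-k}(F)\subset\Lambda$, the matrix $M\,{\rm adj}\,M'$ vanishes to order $m$ at $\alpha_1$, and $M\,{\rm adj}\,M''$ vanishes to order $n$ at $\alpha_2$.

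If $\tilde M$ satisfies the same conditions, then $\tilde MM^{-1}$ is an entire element of $\M_0$, hence scalar. So $M$ spans the solutions of a linear system with $O(k)$ unknowns, whose coefficients have degree $O(k)$ in the initial data. By Cramer's rule $M$ has a representative of degree $O(k^2)$. Finally, the $j$-dimensional subspace of the flag at $(m,n)$ consists of the residues of $M\Lambda^{j-k}(F)$.
\end{proof}

\subsection*{Lifting to YB maps}

Following the idea of \cite{PT}, we attach to an edge $(F,F_i)$ the pair $(p_i,\ell)$, and forget the relations between consecutive edges.

\begin{prop}\label{prop:YB}
Let $\mathbb X=\mathbb P(V)\times\mathbb P(V^*)$. The map
\[
R_{\alpha,\beta}\big((p,\ell),(q,m)\big)=\big((q,m'),(q',\ell)\big)
\]
defined by \eqref{eq:q} and \eqref{eq:m} is a unitary YB map with Lax matrix \eqref{eq:L}.
\end{prop}

\begin{proof}
The Lax equation is \eqref{eq:ref}. Consider a generic product of $n$ Lax matrices whose rightmost factor is $L(p\otimes\ell;\alpha_1,\lambda)$. Its kernel at $\lambda=\alpha_1$ is $\C p$. Its coefficient of $\lambda^{-n}$ is nonzero and has kernel $\ker\ell$. So the rightmost factor is determined, and by induction so are all the factors. For $n=2$ this shows that $R$ is birational. The criterion of Section \ref{sec:def} now applies.
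\end{proof}

\section{The discrete KN equation and its Boussinesq analogue}\label{sec:ex}

\subsection*{Rank two}

Let $N=2$, $p=(1,u)^T$ and $\ell=(-u,1)$. The function $s=\theta_0/\theta_1$ is $\pm\sqrt k\,{\rm sn}$ of a rescaled argument. Put $a=s(\alpha_1)$, $b=s(\alpha_2)$, $c=s(\alpha_1-\alpha_2)$. Since $\theta_0$ is odd and $\theta_1$ is even, \eqref{eq:L} gives
\[
L(p_1\otimes\ell;\alpha_1,\alpha_2)\sim
\begin{bmatrix} cu+bu_1&-a(1+bc\,uu_1)\\ a(uu_1+bc)&-bu-cu_1\end{bmatrix},
\]
and \eqref{eq:Q} becomes
\[
a(uu_1+u_2u_{12})-b(uu_2+u_1u_{12})-c(uu_{12}+u_1u_2)+abc\,(1+uu_1u_2u_{12})=0.
\]
This is $Q_4$ in Hietarinta's form \cite{Hie1}. Up to sign the matrix is the matrix $W$ of \cite[Proposition 4.1]{PT}, so Proposition \ref{prop:YB} reduces to the YB map found there.

\subsection*{The elliptic lattice Boussinesq system}

Let $N=3$. The field is a point $p$ and a line $\ell$ of the projective plane with $\ell(p)=0$. The functions $x_j=\omega^j\theta_j$ satisfy $x_{-j}(-z)=-x_j(z)$ and embed $\mathcal E$ as a Hesse cubic
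\[
x_0^3+x_1^3+x_2^3=3\mu\,x_0x_1x_2
\]
with origin $(0:1:-1)$. Let $(a_j)$, $(b_j)$, $(c_j)$ be the points corresponding to $\alpha_1$, $\alpha_2$, $\alpha_1-\alpha_2$.

\begin{prop}
For $N=3$ the elliptic GD system consists of the face equation
\begin{equation}
p_{12}\sim\sum_{i,j,k\in\Z_3}\frac{c_{i-j}}{b_{k-i}\,a_{k-j}}\;p_1^i\,p_2^j\,\ell^{\,i+j-k}\;e_k,\label{eq:B1}
\end{equation}
the edge equation
\begin{equation}
\sum_{j,k\in\Z_3}\ell_1^k\,p^j\left(\frac{a_{k-j+1}\,p_1^{k+1}\ell^{\,j+1}-a_{k-j-1}\,p_1^{k-1}\ell^{\,j-1}}{a_{k-j}}-d_{k-j}\,p_1^k\,\ell^{\,j}\right)=0,\label{eq:B2}
\end{equation}
where
\[
d_0=0,\qquad d_1=\frac{a_2^2}{a_0a_1}-\mu,\qquad d_2=\mu-\frac{a_1^2}{a_0a_2},
\]
and the same edge equation in the second direction with $b$ in place of $a$.
\end{prop}

\begin{proof}
Formula \eqref{eq:L} is unchanged when $\theta_j$ is replaced by $x_j$, which gives \eqref{eq:B1}. The edge equation is $\ell_1(Jp)=0$. Put $\zeta_j=(x_j'/x_j)(\alpha_1)$ and $C=-x_0'(0)/x_1(0)$. The terms $i=k\pm1$ of \eqref{eq:L} contribute to the entry $(k,j)$ of $J$ the fraction in \eqref{eq:B2} multiplied by $C$. The term $i=k$ contributes $-\zeta_{k-j}\,p_1^k\ell^j$. Since $\ell(p)=0$, we may replace $\zeta_j$ by $\zeta_j-\zeta_0$. Now
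\[
x_{j+1}x_{j+2}'-x_{j+2}x_{j+1}'=C\,(x_j^2-\mu\,x_{j+1}x_{j+2}).
\]
Indeed, both sides are coordinates of the tangent line to the cubic. Their ratio is an elliptic function without poles, and its value is found at $z=0$, $j=2$. Hence $\zeta_j-\zeta_0=Cd_j$.
\end{proof}

To justify the name, let the parameters tend to the origin, so that \eqref{eq:B1}, \eqref{eq:B2} become \eqref{eq:S}. Write $p=(1,z,w)^T$, and let $s$ now denote the slope of $\ell$ in the $(z,w)$-plane. The edge equations read $w_i-w=s_i(z_i-z)$. The face equation and the compatibility of the edge equations give
\begin{gather*}
f:=\frac{s_1-s}{s_2-s}=\frac{\alpha_1(z_2-z)(z_{12}-z_1)}{\alpha_2(z_1-z)(z_{12}-z_2)},\qquad
g:=\frac{s_{12}-s_2}{s_{12}-s_1}=\frac{z_1-z}{z_2-z}.
\end{gather*}
Computing $(s_{112}-s_{12})/(s_{12}-s_1)$ in two ways, we find
\[
\frac{g_1(1-f_1)}{1-g_1}=\frac{f_{12}\,g\,(1-f_2)}{f_2(1-g_2)}.
\]
With $D=\alpha_2(z_1-z)(z_{12}-z_2)-\alpha_1(z_2-z)(z_{12}-z_1)$ this is
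\[
\frac{(z_{1122}-z_{122})(z_{22}-z_{12})(z_2-z)}{(z_{1122}-z_{112})(z_{11}-z_{12})(z_1-z)}=-\frac{D_2}{D_1},
\]
the nine-point lattice Schwarzian Boussinesq equation of \cite{NijS}.

\section{Uniqueness of the elliptic systems}\label{sec:uniq}

In this section $N\ge3$, $\g=\mathfrak{sl}_N$, and $L$ defines an arbitrary consistent system of type $Q$. Nothing is assumed about $L$ away from the origin. Let $r(A)$ be the traceless part of $A/\lambda+H(A;0,\lambda)$, and let $W\subset\g((\lambda))$ be the Lie algebra generated by $r(\g)$. An equivalence of systems changes $W$ only by a conjugation and a change of $\lambda$.

For $d$ coprime to $N$, let $\Bel_d\subset\g((\lambda))$ be Belavin's algebra. It consists of the traceless meromorphic matrices which are holomorphic outside $\Gamma$ and satisfy \eqref{eq:M} with $\sigma=0$ and with $S^d$ in place of $S$. As in Lemma \ref{lem:L}(i), $\Bel_d\cap\g[[\lambda]]=0$. We use two known results.

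\begin{itemize}
\item[(A)] For $N\ge3$, the Lie algebra $x\g[x]$ is generated by $x\g$, with defining relations $\sum[xA_i,xB_i]=0$ whenever $\sum[A_i,B_i]=0$. The kernel of the bracket $\bigwedge^2\g\to\g$ is generated as a $\g$-module by $E_{1N}\wedge E_{1,N-1}$ and $E_{1N}\wedge E_{2N}$, where $E_{ij}$ are the matrix units. This is the computation of $H_2(x\g[x])$ by Garland and Lepowsky \cite{GL}.

\item[(B)] Let $W$ be a Lie subalgebra with $\g((\lambda))=\g[[\lambda]]\oplus W$. Then the ring $\{f\in\C((\lambda)):fW\subset W\}$ is the coordinate ring of an irreducible curve of geometric genus at most one. If the genus is one, then a formal change of $\lambda$ and a conjugation by an element of $GL_N(\C[[\lambda]])$ take $W$ to $\Bel_d$, for some $\tau$ and $d$. This is \cite[Proposition 1.14, Theorems A and D]{Abe}, which builds on work of Ostapenko, combined with the list of elliptic $r$-matrices in \cite{BD}. Outer automorphisms, which are allowed in \cite{Abe}, only exchange $\Bel_d$ and $\Bel_{-d}$.
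\end{itemize}

\subsection*{The spectral curve of a consistent system}

Let $\Pi$ be the variety of projectors of rank one. For $A\in\Pi$ put
\[
U(A;\alpha)=-\alpha L(A;\alpha,\lambda)=I-\frac\alpha\lambda A-\alpha H(A;\alpha,\lambda),
\]
and let $X(A;\alpha)=\sum_{n\ge1}\alpha^nX_n(A)$ be the traceless part of $\log U$. The $X_n$ are polynomial maps $\Pi\to\g((\lambda))$, and $X_1=-r$.

Fix $Z=\xi\otimes\ell\in\Pi$. The tangent space at $Z$ is the direct sum of the space of matrices $u=\xi\otimes m$ with $m(\xi)=0$ and the space of matrices $v=\eta\otimes\ell$ with $\ell(\eta)=0$. The letters $u,v$ will always denote matrices of these two kinds. Note that $Z+u$ and $Z+v$ lie in $\Pi$.

Take $u,v$ with $m(\eta)=-1$, a generic number $t$, and the data
\begin{gather*}
F^{N-1}=\ker\ell,\qquad F^{N-2}=\ker\ell\cap\ker m,\\
p_1=\xi+\eta,\qquad p_2=\xi+\eta/t,\qquad\alpha_1=\varepsilon,\qquad\alpha_2=t\varepsilon.
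\end{gather*}
Equations \eqref{eq:E}, \eqref{eq:Q} determine $\ell_1,\ell_2,p_{12}$ as holomorphic functions of small $\varepsilon$. At $\varepsilon=0$ they reduce to \eqref{eq:S}, which gives $\ell_1=\ell+m$, $\ell_2=\ell+tm$ and $p_{12}=\xi$. Let $A,B,A',B'$ be the projectors proportional to $p_1\otimes\ell$, $p_{12}\otimes\ell_1$, $p_{12}\otimes\ell_2$, $p_2\otimes\ell$. At $\varepsilon=0$,
\begin{equation}
A=Z+v,\qquad B=Z+u,\qquad A'=Z+tu,\qquad B'=Z+v/t.\label{eq:lim}
\end{equation}

Now add a third direction with parameter $\lambda$. By consistency, the matrices $U(B;t\varepsilon)U(A;\varepsilon)$ and $U(A';\varepsilon)U(B';t\varepsilon)$ send a generic $p_3$ to multiples of the same vector $p_{123}$. They are invertible for small $\varepsilon$, so they are proportional. This holds for generic data, and by continuity for the data above. Both matrices equal $I$ at $\varepsilon=0$. Normalizing the determinants, we obtain an identity of power series in $\varepsilon$,
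\begin{equation}
\exp X(B;t\varepsilon)\,\exp X(A;\varepsilon)=\exp X(A';\varepsilon)\,\exp X(B';t\varepsilon).\label{eq:exp}
\end{equation}
We expand the difference of the logarithms of the two sides by the Campbell--Hausdorff formula. The coefficient of $\varepsilon^n$ is the sum of
\[
\Delta_n=X_n(Z+v)+t^nX_n(Z+u)-X_n(Z+tu)-t^nX_n(Z+v/t)
\]
and a Lie polynomial in the values and derivatives of $X_1,\dots,X_{n-1}$. We may replace $(u,v)$ by $(su,v/s)$ and separate the powers of $s$. The coefficients of $s$ and $s^{-1}$ in $\Delta_n$ are
\begin{equation}
(t^n-t)\,dX_n(u),\qquad(1-t^{n-1})\,dX_n(v),\label{eq:coef}
\end{equation}
where differentials are taken at $Z$.

\begin{prop}\label{prop:W}
For every consistent system, $\g((\lambda))=\g[[\lambda]]\oplus W$.
\end{prop}

\begin{proof}
The derivatives of $X_1$ lie in $r(\g)$. So the coefficient of $\varepsilon^2$ gives
\[
\Delta_2+\tfrac t2\big[r(Z+u),r(Z+v)\big]-\tfrac t2\big[r(Z+tu),r(Z+v/t)\big]\in r(\g).
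\]
By \eqref{eq:coef},
\[
2\,dX_2(u)\equiv[r(u),r(Z)],\qquad2\,dX_2(v)\equiv[r(Z),r(v)]\pmod{r(\g)}.
\]
Differentiate the first relation along the line through $Z$ in the direction $u'=\xi\otimes m'$. The left side becomes symmetric in $u,u'$, and the right side becomes $[r(u),r(u')]$, which is skew. Hence $[r(u),r(u')]\in r(\g)$, and likewise $[r(v),r(v')]\in r(\g)$. As $Z$ varies, the elements $u\wedge u'$ and $v\wedge v'$ span a submodule containing the two generators in (A). Therefore
\begin{equation}
\sum[r(A_i),r(B_i)]\in r(\g)\quad\text{whenever }A_i,B_i\in\g,\ \ \sum[A_i,B_i]=0.\label{eq:quad}
\end{equation}

Let $W^{(k)}$ be the span of the brackets of at most $k$ elements of $r(\g)$. By \eqref{eq:quad} and (A), the graded algebra $\bigoplus W^{(k)}/W^{(k-1)}$ is a quotient of $x\g[x]$. On the other hand, the coefficient of $\lambda^{-k}$ maps $W^{(k)}/W^{(k-1)}$ onto $\g$. So these maps are bijective, which proves the claim.
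\end{proof}

Thus (B) applies. We call the smooth projective model of the curve in (B) the \emph{spectral curve} of the system. Equivalent systems have isomorphic spectral curves.

\subsection*{Systems with a non-rational spectral curve}

\begin{thm}\label{thm:uniq}
Let $N\ge3$. The spectral curve of a consistent system of type $Q$ has genus zero or one. The genus is one if and only if the system is equivalent to the elliptic GD system for some $\tau$, and the curve is then isomorphic to $\C/(\Z+\tau\Z)$.
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{prop:W} and (B). For the elliptic system $r(\g)\subset\Bel_1$, so $W=\Bel_1$ and the curve is $\C/\Gamma\cong\mathcal E$. Assume from now on that the genus is one.

\emph{Step 1: $W$ is its own normalizer in $\g((\lambda))$.} It suffices to check this for $\Bel_d$. In the basis $S^aT^b$, $(a,b)\ne(0,0)$, the components of an element of $\Bel_d$ are arbitrary functions with given multipliers and with poles in $\Gamma$. So at any point outside $\Gamma$ there are elements $w_i\in\Bel_d$ whose values form a basis of $\g$. If $K$ normalizes $\Bel_d$, we can compute ${\rm ad}\,K$ from the elements $[K,w_i]\in\Bel_d$ by Cramer's rule. It follows that $K$ is meromorphic on $\C$, is holomorphic at the chosen point, and has the required quasi-periodicity.

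\emph{Step 2: all $X_n$ take values in $W$.} Suppose that this is known for $X_j$ with $j<n$, and compute modulo $W$. First, $X_n$ is congruent to a constant $K$. For $n=1$ this holds because a difference of two elements of $\Pi$ is traceless. For $n>1$ the coefficient of $\varepsilon^n$ gives $\Delta_n\equiv0$, so $dX_n\equiv0$ by \eqref{eq:coef}.

Put $\kappa(Y)=-[K,r(Y)]$, which is linear in the matrix $Y$. In the coefficient of $\varepsilon^{n+1}$, the only terms that may lie outside $W$ are $\Delta_{n+1}$ and the brackets of $X_n$ with $X_1$. For all $n\ge1$ they give, with the values \eqref{eq:lim},
\[
2\Delta_{n+1}+t^n\big(\kappa(A)+\kappa(A')\big)-t\big(\kappa(B)+\kappa(B')\big)\equiv0.
\]
By \eqref{eq:coef}, $2\,dX_{n+1}(u)\equiv-\kappa(u)$ and $2\,dX_{n+1}(v)\equiv\kappa(v)$. Since $[Z,u]=u$ and $[Z,v]=-v$, this is the identity of one-forms
\[
2\,dX_{n+1}\equiv-\kappa([Z,dZ])
\]
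on $\Pi$. Its exterior derivative gives $\kappa([u,v])\equiv0$. As $Z$ varies, the matrices $[u,v]$ span $\g$. Hence $[K,r(\g)]\subset W$, so $K$ normalizes $W$, and $K\in W$ by Step 1.

\emph{Step 3: comparison with an elliptic matrix.} Apply an equivalence, for the moment with a formal substitution $\varphi$, so that $GWG^{-1}=\Bel_d$ with $G\in GL_N(\C[[\lambda]])$ and $G(0)=I$. With the scalar factor $\varphi'(0)$, this preserves \eqref{eq:form}, \eqref{eq:skew} and the conclusion of Step 2.

Let $L_d$ be given by \eqref{eq:L} with the fraction replaced by
\[
\frac{\theta_{i-k+d(k-j)}(\alpha-\lambda)}{\theta_{i-k}(-\lambda)\,\theta_{d(k-j)}(\alpha)}.
\]
As in Lemma \ref{lem:L}, it has the form \eqref{eq:form} and satisfies \eqref{eq:M} with $\sigma=\alpha$ and with $S^d$ in place of $S$. Fix $A\in\Pi$ and put $U_d=-\alpha L_d(A;\alpha,\lambda)$. The coefficients of the traceless part of $\log U_d$ then lie in $\Bel_d$. The function $\det U_d$ has multipliers $1$, $\e(N\alpha)$ and at most a simple pole at $0$ modulo $\Gamma$. By Abel's theorem it vanishes at $\lambda=\alpha$. The matrix $\tilde U=GUG^{-1}$ also has its traceless logarithm in $\Bel_d[[\alpha]]$, by Step 2, and is singular at $\lambda=\alpha$, by \eqref{eq:ker}.

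We claim that $\tilde U=c\,U_d$ for some $c\in1+\alpha\lambda\,\C[[\alpha,\lambda]]$. For any $c$ of this form, both $\tilde U$ and $cU_d$ equal $I-\alpha A/\lambda$ plus $\alpha$ times a power series in $\alpha,\lambda$. Suppose that
\[
\tilde U-cU_d=\alpha^nD(\alpha,\lambda),\qquad n\ge1,
\]
with $D$ a power series. Comparing logarithms, we see that the traceless part of $D(0,\lambda)$ lies in $\Bel_d\cap\g[[\lambda]]=0$. So $D(0,\lambda)=\delta(\lambda)I$. At $\lambda=\alpha$ both matrices are $I-A+O(\alpha)$, and their determinants differ by $\alpha^n\delta(0)+O(\alpha^{n+1})$. Both determinants vanish, so $\delta(0)=0$. Replacing $c$ by $c+\alpha^n\delta(\lambda)$ therefore raises $n$, and the claim follows by induction.

\emph{Step 4: $G$ is scalar and $d=1$.} By Step 3 and \eqref{eq:ker}, for $\ell(p)=1$ the kernel of $L_d(p\otimes\ell;\alpha,\alpha)$ over $\C((\alpha))$ is spanned by $G(\alpha)p$. For $h=S,T$ the formula for $L_d$ gives $L_d(hAh^{-1})=hL_d(A)h^{-1}$. Hence $Ghp\sim hGp$ for all $p$, so $hGh^{-1}$ is a multiple of $G$. Since $\tr G\ne0$, the factor is $1$. Thus $G$ commutes with $S$ and $T$, and is scalar.

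Now $L_d(p\otimes\ell;\alpha,\alpha)p=0$ for all $p,\ell$. For $p=e_0$ the component $k=1$ of this identity gives $\theta_{d-1}(0)=0$, that is, $d=1$ in $\Z_N$.

We have shown that $L(A)=c_AL_1(A)$ for all $A\in\Pi$, where $L_1$ is the matrix \eqref{eq:L}. The linear map $A\mapsto L_1(A)$ is invertible over the field of fractions of $\C[[\alpha,\lambda]]$, because its leading part $A/\lambda-(\tr A)I/\alpha$ is. Every element of $\Pi$ is thus an eigenvector of the operator $L_1^{-1}\circ L$. Since $\Pi$ is irreducible, $c_A$ does not depend on $A$.

It remains to check convergence. In the original parameter, $r(A)$ for $A\in\g$ is a constant multiple of the elliptic $r(A)$ evaluated at $\varphi^{-1}(\lambda)$. Both functions are convergent series with a simple pole, so $\varphi$ converges. Then $c$ is a ratio of convergent series, and the equivalence is holomorphic.
\end{proof}

\section{Conclusions}\label{sec:concl}

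The equation $Q_4$ and its YB map are the first members of an infinite hierarchy, given for all $N$ by the single formula \eqref{eq:L}. The second member, \eqref{eq:B1}, \eqref{eq:B2}, is the Boussinesq analogue of $Q_4$ asked for in \cite{SZN}. By Theorem \ref{thm:uniq}, for each rank $N\ge3$ and each elliptic curve there is exactly one consistent system of type $Q$ with that spectral curve, up to equivalence, and curves of higher genus do not occur. In particular only one of Belavin's algebras $\Bel_d$ leads to such a system.

Some questions are not settled here. Theorem \ref{thm:uniq} concerns the class of Definition \ref{def:Q}, and it does not list the systems whose spectral curve is rational. That list would supply the higher analogues of $Q_1$, $Q_2$ and $Q_3$. We have not identified a trigonometric limit of \eqref{eq:B1}, \eqref{eq:B2} with the system of \cite{SZN}, and we do not know whether the elliptic system has a scalar nine-point form. It would also be of interest to find a Lagrangian formulation, and to compare the continuum limits with the higher rank equations of Krichever and Novikov \cite{KN}.

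\end{document}
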